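\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{situation}[thm]{Situation}

\DeclareMathOperator{\cf}{cf}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\fb}{\mathfrak b_\lambda}
\newcommand{\fd}{\mathfrak d_\lambda}
\let\phi=\varphi

\begin{document}

\title{Characterising $\lambda$-connected sets for infinite $\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite~$k$, Gollin and Heuer characterised the graphs with a $k$-connected set of a given infinite size~$\kappa$ by minors and by tree-decompositions. We replace~$k$ by an arbitrary infinite cardinal~$\lambda<\kappa$ and prove a duality theorem for all such pairs.

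For regular uncountable~$\lambda$ we show that every $\lambda$-connected graph of order~$\kappa$ has a $K_{\lambda,\kappa}$ minor, unless $\cf\kappa$ takes one of two values. Assuming $V=L$, we determine all pairs for which this single minor characterises $\lambda$-connected sets of size~$\kappa$. For $\lambda=\aleph_0$ and under GCH, a finite list of unavoidable minors exists if and only if $\cf\kappa$ is not the successor of a cardinal of countable cofinality.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of structural graph theory offer a choice: either a graph has a highly connected part, or it can be cut along small separators into small pieces arranged like a tree. This paper is about theorems of this kind in which the connectivity is infinite.

Let $\lambda$ be a cardinal. A set of at least $\lambda$ vertices of a graph $G$ is \emph{$\lambda$-connected in $G$} if any two of its subsets of a common size $\nu\le\lambda$ are joined by $\nu$ disjoint paths in~$G$. In finite graphs these sets govern tree-width~\cite{DJGT}, and Geelen and Joeris~\cite{GJ} related them to tree-decompositions of bounded adhesion. Gollin and Heuer~\cite{GH} proved an exact duality for finite $k$ and infinite $\kappa$: a graph has no $k$-connected set of size $\kappa$ if and only if it has a tree-decomposition of adhesion less than $k$ into parts of size less than~$\kappa$. At the other extreme, a $\kappa$-connected set of uncountable size $\kappa$ defines a haven of order~$\kappa$, and so falls under the theory of excluded $K_\kappa$ minors of Robertson, Seymour and Thomas~\cite{RST,RSTmem}.

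We treat the range in between, $\aleph_0\le\lambda<\kappa$. Two things change here. First, ordinary tree-decompositions fail for every such pair (Example~\ref{ex:limit}), and we use the well-founded tree-decompositions of~\cite{RST} instead. Secondly, a condition on families of sets appears. Call a family of infinite sets, each of size less than $\lambda$, \emph{sparse} if every set $S$ of size less than $\lambda$ includes at most $\abs S$ of its members. The pair $(\lambda,\kappa)$ is \emph{wild} if some set of size less than $\kappa$ has a sparse family of $\kappa$ subsets, and \emph{tame} otherwise.

\begin{mainthm}\label{thm:1}
Let $\lambda<\kappa$ be infinite cardinals, and consider the following statements about a graph~$G$.
\begin{enumerate}[label=(\roman*)]
\item Some set of $\kappa$ vertices is $\lambda$-connected in $G$.
\item $G$ has a $\lambda$-connected minor of order $\kappa$.
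\item $G$ has no well-founded tree-decomposition of adhesion less than $\lambda$ into parts of size less than $\kappa$.
\end{enumerate}
Then (ii) and (iii) are equivalent and imply (i). All three are equivalent for every $G$ if and only if $(\lambda,\kappa)$ is tame. In particular, they are equivalent whenever $\lambda=\aleph_0$.
\end{mainthm}

Wild pairs exist in ZFC. For them, too, we obtain an exact characterisation of~(i), by adding one kind of minor to (ii) and one condition to (iii).

\medskip

Our other results say what the minors look like. Halin~\cite{Halin} found a subdivided $K_{k,\kappa}$ in every $k$-connected graph of regular uncountable order $\kappa$, and Oporowski, Oxley and Thomas~\cite{OOT} dealt with countable graphs. Gollin and Heuer~\cite{GH} gave finite lists of unavoidable minors and topological minors for all finite $k$ and infinite~$\kappa$. For infinite $\lambda$ it is classical that every $\lambda$-connected graph contains a subdivided $K_\lambda$, and Pitz, Real and Schaut~\cite{PRS} recently found the unavoidable minor for uncountable edge-connectivity. Those minors are only as large as the connectivity. We look for minors of the full size~$\kappa$.

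Let $\fb$ and $\fd$ be the bounding and the dominating number at $\lambda$. Both $\fb$ and $\cf\fd$ lie between $\lambda^+$ and $2^\lambda$.

\begin{mainthm}\label{thm:2}
Let $\lambda$ be regular and uncountable, and let $\kappa>\lambda$ satisfy $\cf\kappa\notin\{\fb,\cf\fd\}$. Then every $\lambda$-connected graph of order $\kappa$ has a $K_{\lambda,\kappa}$ minor.
\end{mainthm}

A set of graphs is a \emph{list} for $(\lambda,\kappa)$ if the graphs with a $\lambda$-connected set of size $\kappa$ are precisely those with a minor in that set. We shall see that already for $(\aleph_0,\aleph_1)$ the existence of a finite list is independent of ZFC. A classification of all pairs therefore needs an additional axiom.

\begin{mainthm}\label{thm:3}
Assume $V=L$, and let $\lambda<\kappa$ be infinite cardinals. Then $\{K_{\lambda,\kappa}\}$ is a list for $(\lambda,\kappa)$ if and only if none of the following holds.
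\begin{enumerate}[label=(E\arabic*)]
\item $\kappa=\mu^+$ with $\cf\mu<\lambda$.
\item $\lambda$ is $\aleph_0$ or singular, and $\cf\kappa=\mu^+$ with $\mu\ge\lambda$ and $\cf\mu=\cf\lambda$.
\item $\lambda$ is weakly compact and $\cf\kappa=\lambda^+$.
\end{enumerate}
If one of them holds, then there is no finite list at all, except possibly when $\lambda$ is singular and $\kappa=\lambda^+$. For $\lambda=\aleph_0$ it suffices to assume GCH.
\end{mainthm}

We do not know whether a finite list exists in the excepted case. For topological minors we obtain a list of at most twelve graphs under a condition $(\Delta)$ on cardinal arithmetic. For $\lambda=\aleph_0$ and under GCH this condition is also necessary for a finite list. We do not determine the exact range for topological minors when $\lambda$ is uncountable. The full statements, Theorems~\ref{thm:main} and~\ref{thm:bip}, locate all these objects in a prescribed vertex set, as does the main theorem of~\cite{GH}.

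Several of our methods have precursors. The large parts of our decomposition are built like the envelopes of Kurkofka and Pitz~\cite{KP}, whose partition trees of finite adhesion are close to the case $\lambda=\aleph_0$ of Theorem~\ref{thm:structure}. Closing a vertex set under maximal systems of paths goes back to Halin~\cite{Halin}. Our example under CH is related to the $(\aleph_0,\aleph_1)$-graphs of Diestel and Leader~\cite{DL}, whose minors behave differently under CH and under Martin's Axiom~\cite{BGP}. Successors of cardinals of countable cofinality are also critical for Halin's end degree conjecture~\cite{GKMP}, and for the forbidden minors of Bowler, Lorenz, Pitz and Stegemann~\cite{BLPS} for ordinary infinite tree-width.

\medskip

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:typical} introduces the typical graphs and states the main theorems. Section~\ref{sec:blocks} proves the general characterisation by minors. In Section~\ref{sec:bip} we find complete bipartite minors and subdivisions, and in Section~\ref{sec:nolist} we show when finite lists do not exist. The duality is proved in Section~\ref{sec:duality}.

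\section{Preliminaries}\label{sec:prelim}

We follow \cite{Diestel} for graphs and \cite{Kunen} for set theory. Throughout, $G$ is a graph and $\lambda<\kappa$ are infinite cardinals. A set is \emph{small} if it has fewer than $\lambda$ elements. A union of a small number of finite sets is small, even if $\lambda$ is singular. If $\lambda$ is singular, we fix an increasing sequence $(\lambda_j\mid j<\cf\lambda)$ of successor cardinals above $\cf\lambda$ with supremum $\lambda$. If $\kappa$ is singular, we fix $(\kappa_i\mid i<\cf\kappa)$ in the same way.

We identify components with their vertex sets, and write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$. A graph is \emph{$\lambda$-connected} if its vertex set is not small and deleting a small set of vertices always leaves it connected. A set \emph{separates} $A$ from $B$ if it meets every $A$--$B$ path. By Menger's theorem, if no set of size less than $\nu$ does so, then there are $\nu$ disjoint $A$--$B$ paths. A \emph{$v$--$X$ fan} is a set of paths from $v$ to $X\setminus\{v\}$ that have no inner vertex in $X$ and pairwise meet only in~$v$.

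Branch sets of minors may be infinite. A minor $M$ of $G$ has $X\subseteq V(G)$ \emph{along} $C\subseteq V(M)$ if $X$ consists of one vertex from the branch set of each vertex in~$C$.

We use two standard tools. The first is a case of the Star-Comb Lemma \cite[Section~2]{GH}, and the second is the $\Delta$-System Lemma \cite[Theorem~II.1.6]{Kunen}.

\begin{lemma}\label{lem:star}
If $X$ is a set of $\lambda^+$ vertices in a connected graph, then that graph contains a $v$--$X$ fan of size $\lambda^+$ for some vertex $v$.
\end{lemma}

\begin{lemma}\label{lem:delta}
Let $\nu$ be infinite, and let $\theta$ be regular with $\mu^\nu<\theta$ for all $\mu<\theta$. Then every family of $\theta$ sets of size at most $\nu$ has a subfamily of size $\theta$ whose pairwise intersections all coincide.
\end{lemma}

The hypothesis holds for $\theta=(\rho^\nu)^+$ whenever $\rho\ge2$.

\begin{lemma}\label{lem:pigeon}
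If a set of infinite size $\nu$ is the union of an increasing sequence $(X_i\mid i<\delta)$ with $\cf\delta\ne\cf\nu$, then some $X_i$ has size $\nu$.
\end{lemma}

\begin{proof}
We may take $\delta$ regular. The claim is clear if $\delta<\cf\nu$ or $\delta>\nu$, and hence for regular $\nu$. If $\nu$ is singular and $\delta>\cf\nu$, apply the regular case to subsets of $\cf\nu$ many regular sizes other than $\delta$ with supremum $\nu$, and take the supremum of the resulting indices.
\end{proof}

For regular $\lambda$ and $f,g\colon\lambda\to\lambda$, write $f\le^*g$ if $f(\gamma)\le g(\gamma)$ for all large $\gamma$. Then $\fb$ is the least size of a $\le^*$-unbounded family, and $\fd$ is the least size of a $\le^*$-cofinal family. We have $\lambda<\fb=\cf\fb\le\cf\fd\le2^\lambda$, see~\cite{CS}. There is an unbounded $\le^*$-increasing sequence of non-decreasing functions of length $\fb$, and a family of size $\fd$ that is cofinal in the pointwise order.

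\begin{lemma}\label{lem:component}
A set $X$ of more than $\lambda$ vertices is $\lambda$-connected in $G$ if and only if, for every small set $S$, some component of $G-S$ contains all but at most $\abs S$ vertices of~$X$.
\end{lemma}

\begin{proof}
Suppose such components exist. Two subsets of $X$ of size $\nu\le\lambda$ both meet the component for $S$ whenever $\abs S<\nu$, so Menger's theorem joins them by $\nu$ disjoint paths.

Conversely, let $X$ be $\lambda$-connected and $S$ small. If $V(G)\setminus S$ is divided into two unions $P$ and $Q$ of components, then $X\setminus P$ or $X\setminus Q$ has size at most $\abs S$, since $S$ separates these sets. If every component contained at most $\lambda$ vertices of $X$, then $X$ would meet $\abs X$ components, and dividing them evenly would give a contradiction. So some component contains more than $\lambda$ vertices of $X$, and we take it as~$P$.
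\end{proof}

A \emph{well-founded tree} is a partially ordered set $T$ in which every set $\lceil t\rceil=\{r\mid r\le t\}$ is well-ordered and every non-empty subset has an infimum. The minimal nodes above $t$ are the \emph{successors} of $t$. A node that is neither the root nor a successor is a \emph{limit}. A \emph{well-founded tree-decomposition} of $G$ is a family $(V_t\mid t\in T)$ of vertex sets, its \emph{parts}, with the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item Every vertex and every edge of $G$ lies in some part.
\item For every vertex $v$ there is a least node $t_v$ whose part contains $v$. If $v\in V_t$ and $t_v\le r\le t$, then $v\in V_r$.
\item If $t$ is a limit and $v\in V_r$ for all large $r<t$, then $v\in V_t$.
\end{enumerate}
We say that it has \emph{adhesion less than $\lambda$} if $V_s\cap V_t$ is small whenever $s$ is a successor of~$t$. No bound is imposed at limits. If $T$ has no limits, these are the usual notions for a rooted tree.

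\section{Typical graphs with $\lambda$-connected sets}\label{sec:typical}

\subsection{$\lambda$-typical graphs}
A \emph{$\lambda$-typical graph} is a graph of one of the following two kinds, together with a set of $\kappa$ vertices called its \emph{core}.
\begin{itemize}
\item A \emph{dense} one is a $\lambda$-connected graph of order $\kappa$, with any $\kappa$ vertices as its core.
\item A \emph{sparse} one arises from a $\lambda$-connected graph of order less than $\kappa$ by adding, as its core, $\kappa$ independent vertices whose neighbourhoods form a sparse family.
\end{itemize}
The basic dense example is $K_{\lambda,\kappa}$, whose core is its larger side. Sparse ones exist precisely when $(\lambda,\kappa)$ is wild, as we may start from a complete graph.

\begin{lemma}\label{lem:typical}
If a $\lambda$-typical graph is a minor of $G$ with $X$ along its core, then $X$ is $\lambda$-connected in $G$.
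\end{lemma}

\begin{proof}
Given a small set $S$, let $S'$ be the set of vertices of the minor whose branch sets meet $S$. After deleting $S'$, one component of the minor contains every core vertex that neither lies in $S'$ nor has all its neighbours in $S'$. There are at most $\abs{S'}\le\abs S$ exceptions, because the second possibility does not occur for finite $S'$. Now apply Lemma~\ref{lem:component}.
\end{proof}

\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The pair $(\lambda,\kappa)$ is tame if $\lambda=\aleph_0$, or if $\mu^{<\lambda}<\kappa$ for all $\mu<\kappa$.
\item The pair $(\mathfrak c^+,\mu^+)$ is wild for every $\mu>\mathfrak c=2^{\aleph_0}$ of countable cofinality.
\item If $V=L$, then $(\lambda,\kappa)$ is wild if and only if (E1) holds.
\item A sparse $\lambda$-typical graph has no $\lambda$-connected minor of order $\kappa$.
\end{enumerate}
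\end{lemma}

\begin{proof}
For (i), note that sparse families are empty if $\lambda=\aleph_0$, and that a set occurs fewer than $\lambda$ times in a sparse family.

For (ii), take $\mu^+\le\mu^{\aleph_0}$ distinct countable subsets of $\mu$ and add to each the same set of size $\mathfrak c$. A small set that includes one of them has size $\mathfrak c$, and so it has only $\mathfrak c$ countable subsets.

Under GCH, wild pairs satisfy (E1) by (i). If $V=L$ and (E1) holds, then $\mu$ is singular, and $\square_\mu$ provides $\mu^+$ cofinal subsets of $\mu$ of order type $\cf\mu$, any $\mu$ of which have pairwise disjoint final segments \cite[Section~4]{CFM}. These form a sparse family, which proves (iii).

For (iv), in a minor of order $\kappa$ some branch set is a single core vertex, and the corresponding vertex has degree less than $\lambda$.
\end{proof}

\subsection{Generalised complete bipartite graphs}
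In a rooted tree we do not count the root as a leaf. For an infinite cardinal $\nu$, a \emph{basic $\nu$-tree} is the star $K_{1,\nu}$ rooted at any of its vertices or, if $\nu=\aleph_0$, a ray rooted at its first vertex with one leaf attached to each of its other vertices.

A \emph{gadget} is a basic $\lambda$-tree or, for singular $\lambda$, one of the following trees.
\begin{itemize}
\item A basic $\cf\lambda$-tree with a \emph{bunch} of $\lambda_j$ new leaves attached to its $j$-th leaf, for every $j<\cf\lambda$.
\item If $\cf\lambda=\omega$, a ray $r_0r_1\dots$ rooted at $r_0$ with a bunch of $\lambda_j$ leaves attached to $r_{j+1}$, for every $j<\omega$.
\end{itemize}
There are at most six gadgets. We enumerate the leaves of each as $(\ell_\eta\mid\eta<\lambda)$, going along the ray or bunch by bunch where applicable. Then the leaves in the $j$-th bunch have indices below~$\lambda_j$.

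For a gadget $\Gamma$, let $\Gamma^\nu$ arise from $\nu$ disjoint copies of $\Gamma$ by identifying, for each $\eta$, all copies of $\ell_\eta$. A \emph{generalised $K_{\lambda,\kappa}$} is a graph $\Gamma^\kappa$ or, for singular $\kappa$, its \emph{frayed} version. The latter is the disjoint union of the graphs $\Gamma^{\kappa_i}$ together with new vertices $z_\eta$, $\eta<\lambda$, where $z_\eta$ is joined to the vertex $\ell_\eta$ of every $\Gamma^{\kappa_i}$. In all cases the \emph{core} is the set of roots. There are at most twelve generalised $K_{\lambda,\kappa}$, and each has a $K_{\lambda,\kappa}$ minor with its core along the larger side.

The next lemma is a rooted form of the Star-Comb and Frayed-Star-Comb Lemmas of~\cite{GH}.

\begin{lemma}\label{lem:gadget}
Let $C$ be a connected vertex set, $x\in C$, and $Y\subseteq N(C)$ with $\abs Y=\lambda$. Then there is a subdivided gadget with root $x$, with leaves in $Y$, and with all other vertices in $C$.
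\end{lemma}

\begin{proof}
Attach the vertices of $Y$ as leaves to a spanning tree of $G[C]$, and let $R$ be the union of the $x$--$Y$ paths in this tree, rooted at $x$. A vertex with $\lambda$ children in $R$ yields a subdivided star as desired. If there is none, then $\lambda$ is $\aleph_0$ or singular. In the first case $R$ is locally finite, so it contains a ray from $x$, and infinitely many disjoint paths lead from this ray to $Y$.

In the second case there are distinct vertices $w_j\ne x$, $j<\cf\lambda$, with at least $\lambda_j$ children each. The same argument, applied to the union of the $x$--$w_j$ paths, gives a subdivided basic $\cf\lambda$-tree with leaves among the $w_j$, or a ray from $x$ through infinitely many $w_j$. Thin it out so that these vertices occur in the order of their indices. Then successively attach to the $j$-th of them $\lambda_j$ upward paths to $Y$, through distinct children, that avoid the fewer than $\lambda_j$ other vertices used before.
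\end{proof}

\subsection{Statement of the main theorems}
Given $A\subseteq V(G)$, call a part $V_t$ \emph{narrow} if it can be separated from $A$ by fewer than $\kappa$ vertices. Call it \emph{strongly narrow} if, in addition, there are no $\kappa$ components of $G-V_t$ that meet $A$ and whose neighbourhoods form a sparse family.

\begin{mainthm}\label{thm:main}
Let $\lambda<\kappa$ be infinite cardinals, let $G$ be a graph and let $A\subseteq V(G)$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some subset of $A$ of size $\kappa$ is $\lambda$-connected in $G$.
\item[(b)] A $\lambda$-typical graph is a minor of $G$ with a subset of $A$ along its core.
\item[(c)] $G$ has no well-founded tree-decomposition of adhesion less than $\lambda$ into strongly narrow parts.
\end{enumerate}
The following are equivalent as well.
\begin{enumerate}
\item[(b$'$)] A dense $\lambda$-typical graph is a minor of $G$ with a subset of $A$ along its core.
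\item[(c$'$)] $G$ has no well-founded tree-decomposition of adhesion less than $\lambda$ into narrow parts.
\end{enumerate}
If $(\lambda,\kappa)$ is tame, then all five statements are equivalent.
\end{mainthm}

For the second theorem we need the following condition.
\begin{itemize}
\item[$(\Delta)$] We have $\mu^\lambda<\kappa$ for all $\mu<\kappa$. If $\cf\kappa>\lambda$, then also $\mu^\lambda<\cf\kappa$ for all $\mu<\cf\kappa$.
\end{itemize}
It implies tameness. For $\lambda=\aleph_0$ and under GCH it is the negation of (E2).

\begin{mainthm}\label{thm:bip}
In the setting of Theorem~\ref{thm:main}, assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item $\lambda$ is regular and uncountable, and $\cf\kappa\notin\{\fb,\cf\fd\}$.
\item $\lambda=\nu^+=2^\nu$; or $V=L$ and $\lambda$ is regular, uncountable and not weakly compact.
\item $(\Delta)$ holds; or GCH holds and $\cf\kappa$ is not of the form $\mu^+$ with $\mu\ge\lambda$ and $\cf\mu=\cf\lambda$.
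\item $\lambda=\aleph_0$ and Martin's Axiom $\mathrm{MA}_\kappa$ holds.
\end{enumerate}
Then (b$'$) is equivalent to
\begin{enumerate}
\item[(d)] $K_{\lambda,\kappa}$ is a minor of $G$ with a subset of $A$ along its core.
\end{enumerate}
If $(\Delta)$ holds, then it is also equivalent to
\begin{enumerate}
\item[(e)] $G$ contains a subdivision of a generalised $K_{\lambda,\kappa}$ with its core in $A$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{thm:2} is contained in case (i). Theorem~\ref{thm:1} follows from Theorem~\ref{thm:main} with $A=V(G)$, together with Lemma~\ref{lem:tame}.

\section{$\lambda$-connected sets, blocks and minors}\label{sec:blocks}

In this section we prove that (a) and (b) are equivalent.

A set $D$ of at least $\lambda$ vertices is \emph{inseparable} if, for every small set $S$, the set $D\setminus S$ lies in one component $C(S,D)$ of $G-S$. Then any two non-adjacent vertices of $D$ are joined by $\lambda$ internally disjoint paths, and for every $v\in D$ and every $Y\subseteq D$ of size $\lambda$ there is a $v$--$Y$ fan of size $\lambda$. A \emph{block} is an inseparable set $D$ that contains every vertex $v$ with a $v$--$D$ fan of size $\lambda$. Every inseparable set $D$ lies in a block, namely in the intersection of the sets $S\cup C(S,D)$ over all small~$S$.

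\begin{lemma}\label{lem:closure}
Let $D$ be inseparable, and let a set $F(v)$ of at most $\lambda$ vertices be assigned to every vertex $v$. Then every vertex set that contains $\lambda$ vertices of $D$ extends to a set $Z$ of the same size such that $F(v)\subseteq Z$ for all $v\in Z$, and $D\cap Z$ is inseparable in $G[Z]$.
\end{lemma}

\begin{proof}
In each of $\omega$ rounds, add $F(v)$ for every vertex $v$ present, and $\lambda$ internally disjoint paths between every two non-adjacent vertices of $D$ present.
\end{proof}

\begin{lemma}\label{lem:block}
Every block $D$ is the set of branch vertices of a subdivision in $G$ of a $\lambda$-connected graph.
\end{lemma}

\begin{proof}
Fix $Y\subseteq D$ of size $\lambda$. For $v\in D$ let $F(v)$ be the vertex set of a $v$--$Y$ fan of size $\lambda$. For $v\notin D$ let $F(v)$ be the vertex set of a maximal $v$--$D$ fan, which is small. Write $V(G)$ as the union of a continuous increasing sequence of sets $Z_i$ closed under $F$, where $\abs{Z_{i+1}\setminus Z_i}\le\lambda$ and $Z_0$ arises from $Y$ by Lemma~\ref{lem:closure}.

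We choose paths in stages. In the first stage we choose, in $\lambda$ steps, $\lambda$ many $u$--$v$ paths in $G[Z_0]$ for all distinct $u,v\in D\cap Z_0$, such that the interior of each path avoids all earlier paths. (A single edge may be chosen repeatedly.)

In stage $i+1$ consider the vertices $v\in D\cap Z_{i+1}\setminus Z_i$. Cut each path of the fan at $v$ at its first vertex $u$ in $Z_i$. Then $u\in D$, since otherwise the segment from $u$ to the nearest vertex of $D$ could be added to the maximal fan at $u$. In $\lambda$ steps, choose $\lambda$ of these shortened paths for every such $v$, so that each path, apart from its first vertex, avoids the paths chosen earlier in this stage.

Let $K$ be the union of all chosen paths. A vertex of $K-D$ lies on only one of them, and is an inner vertex of it. So $K$ is a subdivision of a multigraph on $D$. Let $S\subseteq D$ be small. Any two vertices of $D\cap Z_0\setminus S$ are joined in $K-S$, and every vertex of $D\cap Z_{i+1}\setminus(Z_i\cup S)$ is joined in $K-S$ to $D\cap Z_i$. By induction, $D\setminus S$ lies in one component of $K-S$. Hence the underlying simple graph on $D$ is $\lambda$-connected.
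\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $X$ be a $\lambda$-connected set of size $\kappa$. Then one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item A dense $\lambda$-typical graph is a minor of $G$ with a subset of $X$ along its core.
\item There are a set $Z$ of size less than $\kappa$ and a subdivision in $G[Z]$ of a $\lambda$-connected graph $H$ with the following property. All but fewer than $\kappa$ vertices of $X$ lie in components $K$ of $G-Z$ such that $\abs{K\cap X}\le\lambda$ and $N(K)$ is a small subset of $V(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $S$ let $C(S)$ be the component given by Lemma~\ref{lem:component}, and let $D$ be the intersection of all sets $S\cup C(S)$. Every vertex $v$ with a $v$--$X$ fan of size $\lambda$ lies in $D$. So by Lemma~\ref{lem:star}, every connected set with more than $\lambda$ vertices in $X$ meets $D$. In particular $D$ meets every $C(S)$. Hence $D$ is not small, and so it is inseparable.

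Suppose there are $\kappa$ disjoint $X$--$D$ paths, and contract each of them. As the paths are finite, the resulting $\kappa$ vertices form an inseparable set. By Lemma~\ref{lem:block} they are branch vertices of a subdivided $\lambda$-connected graph. Lemma~\ref{lem:closure}, applied to that graph, reduces its order to $\kappa$. This gives~(1).

Otherwise $X$ can be separated from $D$ by fewer than $\kappa$ vertices. By Lemma~\ref{lem:closure} the separator extends to a set $Z$ of size less than $\kappa$ such that $D\cap Z$ is inseparable in $G[Z]$, and $Z$ includes a maximal $v$--$X$ fan of $G$ for every $v\in Z\setminus D$. Lemma~\ref{lem:block} gives a subdivision in $G[Z]$ of a $\lambda$-connected graph $H$ with $D\cap Z\subseteq V(H)$.

Let $K$ be a component of $G-Z$ that meets $X$. It avoids $D$, so $\abs{K\cap X}\le\lambda$. Moreover $N(K)\subseteq D$, by the maximality of the fans. If $\kappa$ of these components have at least $\lambda$ neighbours, then contracting them and adding them to $H$ gives~(1). If not, then (2) holds.
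\end{proof}

\begin{lemma}\label{lem:sparse}
Let $X$ be a $\lambda$-connected set of size $\kappa$, and let $\abs Z<\kappa$. Among any $\kappa$ components of $G-Z$ that meet $X$ and have small neighbourhoods, there are $\kappa$ whose neighbourhoods form a sparse family.
\end{lemma}

\begin{proof}
For small $S\subseteq Z$, those of the components with $N(K)\subseteq S$ are components of $G-S$. By Lemma~\ref{lem:component} there are at most $\abs S+1$ of them. Hence fewer than $\kappa$ of the components have a finite neighbourhood, and the others are as required.
\end{proof}

\begin{corollary}\label{cor:ab}
Statements (a) and (b) of Theorem~\ref{thm:main} are equivalent. For tame pairs they are equivalent to (b$'$).
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:typical}, (b) implies (a). For the converse apply Lemma~\ref{lem:dichotomy}. In case~(2) there are $\kappa$ components $K$ as described that meet $X$. Contracting those selected by Lemma~\ref{lem:sparse} and adding them to $H$ gives a sparse $\lambda$-typical minor. For tame pairs there are no such graphs.
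\end{proof}

\section{Complete bipartite minors}\label{sec:bip}

This section proves Theorem~\ref{thm:bip}. Clearly (e) implies (d), and (d) implies (b$'$).

\subsection{Reduction to a colouring problem}
A \emph{packet} is a set of $\lambda$ disjoint non-empty finite sets. A colouring with colour set $\lambda$ \emph{serves} a packet if, for every $\eta<\lambda$, some member of the packet has all its elements coloured~$\eta$. The pair $(\lambda,\kappa)$ is \emph{colourable} if, for every family of $\kappa$ packets, some colouring of the ground set serves $\kappa$ of them. Here a packet may occur repeatedly.

\begin{lemma}\label{lem:reduction}
If $(\lambda,\kappa)$ is colourable, then (b$'$) implies (d).
\end{lemma}

\begin{proof}
Let $H$ be a dense $\lambda$-typical graph with core $X$. Choose greedily a subdivision $K\subseteq H$ of $K_\lambda$, with branch vertices $y_\xi$, $\xi<\lambda$. For an inner vertex $v$ of a subdivided edge, let $\xi^-(v)<\xi^+(v)$ be the indices of the ends of that edge, and put $\xi^\pm(y_\xi)=\xi$. The fibres of $\xi^-$ are connected and pairwise adjacent, and so are those of $\xi^+$.

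Every $x\in X\setminus V(K)$ has an $x$--$V(K)$ fan of size $\lambda$. Since the map $(\xi^-,\xi^+)$ is finite-to-one, one of $\xi^-$ and $\xi^+$ takes $\lambda$ values on the ends of this fan. The same map does so for $\kappa$ vertices $x$. Contracting its fibres produces a clique $Y$, and each of these vertices $x$ has an $x$--$Y$ fan of size $\lambda$. The vertex sets of its paths, without $x$, form a packet.

Take a colouring of the contracted graph that serves the packets of $\kappa$ vertices~$x$. Split the colours into two sets of size $\lambda$. For one of these sets, $L$ say, $\kappa$ of the served vertices $x$ have their own colour outside $L$. For $\eta\in L$ let $B_\eta$ be the union of all members of packets that are entirely coloured $\eta$. Each such member is a path meeting the clique $Y$, so $B_\eta$ is connected. The sets $B_\eta$ are disjoint, and those $\kappa$ vertices lie in $N(B_\eta)$ for every $\eta\in L$.
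\end{proof}

Case (iv) follows at once. The finite partial colourings with colours in $\omega$ form a ccc partial order. For each packet and each colour, the partial colourings that give this colour to a whole member form a dense set. So $\mathrm{MA}_\kappa$ yields a colouring that serves all $\kappa$ packets.

\subsection{Regular uncountable connectivity}
In this subsection $\lambda$ is regular and uncountable. We first shrink the ground set to~$\lambda$.

\begin{lemma}\label{lem:unbounded}
For every infinite family $(N_\alpha\mid\alpha\in I)$ of sets of size $\lambda$ there is a map into $\lambda$ that is unbounded on $N_\alpha$ for $\abs I$ many $\alpha$.
\end{lemma}

\begin{proof}
We may assume that each $N_\alpha$ is a set of ordinals of order type $\lambda$, with supremum~$\delta_\alpha$. Call a set $E$ of ordinals \emph{discrete} if $\sup(E\cap\delta)<\delta$ for all $\delta\in E$. Every infinite set of ordinals has a discrete subset of the same size.

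We claim that some discrete set $E$ of values $\delta_\alpha$ contains $\delta_\alpha$ for $\abs I$ many $\alpha$. This is clear if there are $\abs I$ distinct values, or if one value occurs $\abs I$ times. Otherwise $\abs I$ is singular, and there is a sequence of values of length $\cf\abs I$ whose multiplicities increase to $\abs I$. Any discrete set of $\cf\abs I$ of these values will do.

The intervals $(\sup(E\cap\delta),\delta)$ with $\delta\in E$ are disjoint and have cofinality $\lambda$. Map each of them monotonically and cofinally into $\lambda$.
\end{proof}

\begin{lemma}\label{lem:ground}
To show that $(\lambda,\kappa)$ is colourable, it suffices to consider packets of subsets of~$\lambda$.
\end{lemma}

\begin{proof}
Given $\kappa$ packets, shrink each so that its members have a common size $n$, and let $I_n$ index the packets with this value of $n$. We may discard the finite sets $I_n$. Write the members of the packets in $I_n$ as $a=\{a^1,\dots,a^n\}$. Apply Lemma~\ref{lem:unbounded} for $j=1,\dots,n$ in turn, each time keeping $\abs{I_n}$ packets and shrinking them. This gives maps $\pi_{n,j}$ from the ground set to $\lambda$ such that $a\mapsto\pi_{n,j}(a^j)$ is injective on every remaining packet in~$I_n$.

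Let $\pi$ be the pointwise supremum of the countably many maps $\pi_{n,j}$. In each of the $\kappa$ remaining packets, $\min\pi[a]$ is unbounded in $\lambda$. So the sets $\pi[a]$ include a packet of subsets of $\lambda$. If $c$ serves that packet, then $c\circ\pi$ serves the original one.
\end{proof}

The next lemma gives case (i). It was suggested by Nyikos's observation that the character of a simple $P$-point is constrained by $\mathfrak b$ and $\mathfrak d$.

\begin{lemma}\label{lem:bd}
If $\cf\kappa\notin\{\fb,\cf\fd\}$, then $(\lambda,\kappa)$ is colourable.
\end{lemma}

\begin{proof}
Consider $\kappa$ packets of subsets of $\lambda$. For each of them choose a function $h\colon\lambda\to\lambda$ such that every interval $[\gamma,h(\gamma)]$ includes a member of the packet. We can take all these functions from a fixed family of size $\fd$. By Lemma~\ref{lem:pigeon} we may then assume that they come from a set $\mathcal H$ of size less than~$\fd$.

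If $\fb=\fd$, then some function $h^*$ is a $\le^*$-bound for $\mathcal H$. Take $\lambda$ disjoint non-empty intervals $[\gamma,h^*(\gamma)]$ and give each colour to $\lambda$ of them. This serves all packets.

Now let $\fb<\fd$. Fix an unbounded $\le^*$-increasing sequence $(f_\zeta\mid\zeta<\fb)$ of non-decreasing functions. We define non-decreasing functions $g_\eta\colon\lambda\to\lambda$ for $\eta<\lambda$, starting with $g_0=0$ and taking pointwise suprema at limits. Given $g_\eta$, put
\[
 E(h,\zeta,\eta)=\{\gamma<\lambda\mid g_\eta(h(\gamma))<f_\zeta(\gamma)\}\qquad(h\in\mathcal H,\ \zeta<\fb).
\]
For each of these sets that is unbounded, consider the function that maps $\beta$ to $f_\zeta(h(\gamma))$, where $\gamma$ is the least element of the set with $\gamma\ge\beta$. There are fewer than $\fd$ such functions. Choose a non-decreasing $g_{\eta+1}\ge g_\eta$ that exceeds each of them somewhere. Then every unbounded set $E(h,\zeta,\eta)$ contains some $\gamma$ with $f_\zeta(h(\gamma))<g_{\eta+1}(\gamma)$. By monotonicity, the interval $[\gamma,h(\gamma)]$ is then a subset of
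\[
 P^\zeta_\eta=\{\beta<\lambda\mid g_\eta(\beta)<f_\zeta(\beta)\le g_{\eta+1}(\beta)\}.
\]
For fixed $\zeta$ the sets $P^\zeta_\eta$ are disjoint. Let $c_\zeta$ be a colouring that gives colour $\eta$ to $P^\zeta_\eta$.

For all $h$ and $\eta$ we have $f_\zeta\not\le^*g_\eta\circ h$ once $\zeta$ is large, and then $E(h,\zeta,\eta)$ is unbounded. As $\fb>\lambda$ is regular, every packet is served by $c_\zeta$ for all large $\zeta$. By Lemma~\ref{lem:pigeon}, one $c_\zeta$ serves $\kappa$ packets.
\end{proof}

For case (ii) we adapt Sierpi\'nski's onto mappings to finite sets; see~\cite{IR} for such colourings and their history.

\begin{lemma}\label{lem:onto}
In case (ii) of Theorem~\ref{thm:bip}, the pair $(\lambda,\kappa)$ is colourable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bd} we may assume $\cf\kappa>\lambda$. We find a set $J$ of size at most $\lambda$ and maps $r_\gamma\colon J\to\lambda$, $\gamma<\lambda$, with the following property.
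\begin{itemize}
\item[$(*)$] For every $g\colon J\to\lambda$ there is $\delta<\lambda$ such that, for every finite $a\subseteq(\delta,\lambda)$, some $n\in J$ satisfies $r_\gamma(n)=g(n)$ for all $\gamma\in a$.
\end{itemize}
Then every packet of subsets of $\lambda$ is served by one of the colourings $c_n\colon\gamma\mapsto r_\gamma(n)$. For otherwise let $g(n)$ be a colour at which $c_n$ fails, and apply $(*)$ to a member of the packet above $\delta$. Since $\cf\kappa>\lambda$, one $c_n$ serves $\kappa$ of any $\kappa$ given packets.

If $\lambda=\nu^+=2^\nu$, let $J=\nu$ and enumerate the maps $J\to\lambda$ as $(g_\delta\mid\delta<\lambda)$. We define $r_\gamma$ recursively so that, for all $\delta$ and all finite $a\subseteq(\delta,\lambda)$, the set $J(\delta,a)$ on which all $r_\beta$ with $\beta\in a$ agree with $g_\delta$ has size $\nu$. At step $\gamma$ there are at most $\nu$ pairs $(\delta,a)$ with $\delta<\gamma$ and $a\subseteq(\delta,\gamma)$. Choose disjoint subsets of size $\nu$ of the sets $J(\delta,a)$, one for each pair, and let $r_\gamma$ agree with $g_\delta$ on the subset for $(\delta,a)$.

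If $V=L$ and $\lambda$ is not weakly compact, then by Jensen~\cite{Jensen} there is a non-reflecting stationary set $S\subseteq\lambda$ of ordinals of cofinality $\omega$, and $\diamondsuit(S)$ holds. So there are maps $g_\delta\colon\delta\to\delta$, $\delta\in S$, such that every $g\colon\lambda\to\lambda$ extends one of them. Choose cofinal sets $L_\delta\subseteq\delta$ of order type $\omega$. For all $\beta<\gamma<\lambda$, the sets $L_\delta$ with $\beta<\delta\le\gamma$ have disjoint final segments above $\beta$. This follows by induction on $\gamma$: at a limit, cut $(\beta,\gamma)$ along a closed cofinal set that avoids $S$, and note that $L_\gamma$, if defined, meets each earlier $L_\delta$ in a finite set. So we may take $J=\lambda$ and let $r_\gamma$ agree with $g_\delta$ on a final segment of $L_\delta$ for every $\delta\in S\cap\gamma$.
\end{proof}

\subsection{Arbitrary infinite connectivity}
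Now $\lambda$ is again any infinite cardinal. Call a regular cardinal $\theta>\lambda^+$ \emph{closed} if, for every $\mu<\theta$, there are fewer than $\theta$ sets of size $\lambda$ such that every subset of $\mu$ of size $\lambda$ includes one of them. A regular $\theta$ with $\mu^\lambda<\theta$ for all $\mu<\theta$ is closed. Under GCH, $\mu^+$ is also closed whenever $\mu>\lambda$ and $\cf\mu\ne\cf\lambda$. Indeed, by Lemma~\ref{lem:pigeon} every subset of $\mu$ of size $\lambda$ then has a bounded subset of size~$\lambda$.

\begin{lemma}\label{lem:sunflower}
Let $\theta$ be closed. Among any $\theta$ packets $\mathcal A_\alpha$ there are $\theta$ that have members $r_\eta\cup p_{\alpha,\eta}\in\mathcal A_\alpha$, $\eta<\lambda$, where the sets $r_\eta$ do not depend on $\alpha$, and all the possibly empty sets $r_\eta$ and $p_{\alpha,\eta}$ are pairwise disjoint. In particular, one colouring serves these $\theta$ packets.
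\end{lemma}

\begin{proof}
We may assume that $U_\alpha=\bigcup\mathcal A_\alpha\subseteq\theta$ for all $\alpha<\theta$. The ordinals $\alpha$ of cofinality $\lambda^+$ that include $U_\beta$ for all $\beta<\alpha$ form a stationary set, and they satisfy $\sup(U_\alpha\cap\alpha)<\alpha$. By Fodor's lemma there is an ordinal $\rho<\theta$ such that $\theta$ of the sets $U_\alpha\setminus\rho$ are pairwise disjoint. If $\theta$ of these packets have $\lambda$ members avoiding $\rho$, take $r_\eta=\emptyset$. Otherwise $\theta$ of them have $\lambda$ members with non-empty, and hence distinct, intersections with $\rho$. Apply the definition of a closed cardinal to the set of finite subsets of $\rho$. It gives $\lambda$ such intersections $r_\eta$ that are common to $\theta$ packets.
\end{proof}

\begin{lemma}\label{lem:closed}
In case (iii) of Theorem~\ref{thm:bip}, the pair $(\lambda,\kappa)$ is colourable.
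\end{lemma}

\begin{proof}
The cardinal $\theta=\cf\kappa$ is at most $\lambda$ or closed. If $\kappa$ is regular, we are done by Lemma~\ref{lem:sunflower}. Otherwise $\mu^\lambda<\kappa$ for all $\mu<\kappa$, so there are closed cardinals $\rho_i<\kappa$, $i<\theta$, with $\rho_i>\kappa_i+\lambda+\sum_{j<i}\rho_j$. Apply Lemma~\ref{lem:sunflower} to disjoint subfamilies of $\rho_i$ packets each. For the $i$-th subfamily, call the resulting sets $r_{i,\eta}$ and $p_{\alpha,\eta}$. Discard from it the fewer than $\rho_i$ packets for which some $p_{\alpha,\eta}$ meets a set $r_{j,\eta'}$ or a member of a packet in an earlier subfamily. Now the sets $p_{\alpha,\eta}$ are disjoint from each other and from all sets $r_{j,\eta'}$.

Replace each empty $r_{i,\eta}$ by a new singleton, so that $\{r_{i,\eta}\mid\eta<\lambda\}$ is a packet for every~$i$. One colouring serves $\theta$ of these packets. For closed $\theta$ this is Lemma~\ref{lem:sunflower}. For $\theta\le\lambda$ we go through the $\lambda$ pairs of a packet and a colour, and each time colour a member that is still untouched. Finally, give $p_{\alpha,\eta}$ the colour of the corresponding $r_{i,\eta}$ whenever the latter is monochromatic. This serves $\kappa$ of the original packets.
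\end{proof}

\subsection{Subdivisions}
The following lemma completes the proof of Theorem~\ref{thm:bip}.

\begin{lemma}
If $(\Delta)$ holds, then (d) implies (e).
\end{lemma}

\begin{proof}
Let $B_\eta$, $\eta<\lambda$, and $C_x\ni x$, $x\in X\subseteq A$, be the branch sets of a $K_{\lambda,\kappa}$ minor. Let $\rho\le\kappa$ be regular with $\mu^\lambda<\rho$ for all $\mu<\rho$. We first find a subdivided $\Gamma^\rho$ with core in $X$, for some gadget $\Gamma$.

Fix a rooted spanning tree of each $G[B_\eta]$, and let $P_{x,\eta}$ be a path in it from the root to a neighbour of $C_x$. By Lemma~\ref{lem:delta} there are $\rho$ vertices $x$ such that, for each $\eta$, any two of their paths $P_{x,\eta}$ meet in the same initial segment. Let $y_\eta$ be the last vertex of this segment, and add the remainder of $P_{x,\eta}$ to $C_x$. These $\rho$ sets $C_x$ stay disjoint and connected, and every $y_\eta$ lies in $N(C_x)$. Apply Lemma~\ref{lem:gadget} to each of them. There are only $2^\lambda<\rho$ possibilities for the gadget and the positions of its leaves, so we obtain a subdivided $\Gamma^\rho$. For regular $\kappa$ this proves the lemma.

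Let $\kappa$ be singular and $\theta=\cf\kappa$. Take subdivisions $H_i$ of $\Gamma^{\rho_i}$ as above, for $i<\theta$, where $\rho_i>\kappa_i+\lambda+\sum_{j<i}\rho_j$. By passing to a subsequence we may assume that $\Gamma$ does not depend on $i$. Let $Y_i$ be the set of the vertices $\ell_\eta$ of $H_i$. Each of them has a fan of size $\lambda$ to the $\lambda$-connected set $X$, so $\bigcup_iY_i$ is inseparable by Lemma~\ref{lem:component}.

We shall find a gadget $\Gamma'$, distinct vertices $z_\eta$, and for $\theta$ indices $i$ paths $Q_{i,\eta}$ from $z_\eta$ to vertices $y_{i,\eta}\in Y_i$, with two properties.
\begin{itemize}
\item The paths $Q_{i,\eta}$ are all trivial, or they are all non-trivial and disjoint apart from common first vertices.
\item In every subdivided copy of $\Gamma$ in $H_i$, the paths from the root to the vertices $y_{i,\eta}$ form a subdivision of $\Gamma'$ with $y_{i,\eta}$ as $\ell_\eta$.
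\end{itemize}
This suffices. Indeed, delete from $H_i$ the fewer than $\rho_i$ copies of $\Gamma$ that meet, outside $Y_i$, a path $Q_{j,\eta}$, a set $Y_j$ or an earlier $H_j$. The remaining copies and the paths contain a subdivision of $(\Gamma')^\kappa$ or of its frayed version.

Suppose $\theta\le\lambda$, and let $\Gamma'=\Gamma$. In step $\xi<\lambda$ choose an unused vertex $z_\xi\in Y_0$. Then treat the pairs $(i,\eta)$ with $\max(i,\eta)=\xi$ in order of increasing $\eta$, choosing an unused vertex $y_{i,\eta}\in Y_i$ and a path $Q_{i,\eta}$ with unused inner vertices. This is possible, since the set of used vertices is finite or has size at most $\abs\xi$. The second property is automatic if $\Gamma$ is a star. If $\lambda=\aleph_0$ and $\Gamma$ contains a ray, choose the $y_{i,\eta}$ in their order along the ray. If $\Gamma$ has bunches, fix $j_i$ with $\lambda_{j_i}>\abs i$. For $\ell_\eta$ in the $j$-th bunch take $y_{i,\eta}$ from bunch number $j_i+j+1$, which has more than $\abs\xi+\aleph_0$ elements.

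Suppose $\theta>\lambda$. For every $i$ take $\lambda$ disjoint $Y_i$--$Y_0$ paths. By $(\Delta)$ and Lemma~\ref{lem:delta}, there is a set $R\supseteq Y_0$ of size $\lambda$ outside which $\theta$ of these path systems are disjoint. Cut every path at its first vertex in $R$. As $2^\lambda<\theta$, for $\theta$ indices $i$ the paths start at the same leaves of $\Gamma$, and corresponding paths have the same end in $R$ and are simultaneously trivial or not. Keep $\lambda$ of these leaves whose paths are all trivial or all non-trivial. Lemma~\ref{lem:gadget}, applied to them inside $\Gamma$, gives $\Gamma'$, and the reversed paths serve as the $Q_{i,\eta}$.
\end{proof}

\section{Cardinalities without a finite list}\label{sec:nolist}

All examples in this section are built in the following way.

\begin{situation}\label{sit}
Let $\mu\ge\lambda$ and $2^\mu=\mu^+=\cf\kappa$. Let $G_0$ be a $\lambda$-connected graph of order at most $\mu$. Enumerate the partial maps from $V(G_0)$ to $\mu$ whose non-empty fibres are connected as $(\phi_\xi\mid\xi<\mu^+)$. Given cliques $N_\alpha$, $\alpha<\mu^+$, of $G_0$ and an unbounded set $I\subseteq\mu^+$, we form a graph $G_I$ of order $\kappa$. For every $\alpha\in I$ we add to $G_0$ new vertices with neighbourhood $N_\alpha$: one if $\kappa$ is regular, and $\kappa_\alpha$ many if $\kappa$ is singular.
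\end{situation}

\begin{lemma}\label{lem:common}
In Situation~\ref{sit}, let $H$ be a minor of both $G_I$ and $G_J$, where $I\cap J=\emptyset$. Then, after renaming the vertices of $H$, there are $\xi,\zeta<\mu^+$ such that all but fewer than $\kappa$ vertices $h$ of $H$ satisfy
\[
 N_H(h)\subseteq\phi_\xi[N_\alpha]\cap\phi_\zeta[N_\beta]\quad\text{for some distinct }\alpha,\beta>\max(\xi,\zeta).
\]
\end{lemma}

\begin{proof}
At most $\mu$ vertices of $H$ have a branch set meeting $G_0$ in one of the two graphs. Name them by ordinals below $\mu$. Since the $N_\alpha$ are cliques, such a branch set remains connected when its new vertices are deleted. So the two families of branch sets induce maps $\phi_\xi$ and $\phi_\zeta$. For every other vertex $h$, the two branch sets are single new vertices, with neighbourhoods $N_\alpha$ and $N_\beta$ for some $\alpha\in I$ and $\beta\in J$. This gives the inclusion. Fewer than $\kappa$ new vertices have an index of at most $\max(\xi,\zeta)$.
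\end{proof}

\begin{lemma}\label{lem:E23}
Assume GCH, and (E2) or (E3). Then there are infinitely many $\lambda$-connected graphs of order $\kappa$ no two of which have a common $\lambda$-connected minor of order~$\kappa$.
\end{lemma}

\begin{proof}
Let $\cf\kappa=\mu^+$. We choose $G_0$, and recursively cliques $N_\alpha$ of size $\lambda$, such that
\begin{equation}\label{eq:small}
 \phi_\xi[N_\alpha]\cap\phi_\zeta[N_\beta]\text{ is small whenever }\xi,\zeta<\beta<\alpha.
\end{equation}
Then the graphs $G_I$ are $\lambda$-connected. By Lemma~\ref{lem:common}, infinitely many disjoint sets $I$ give graphs as required. In the first three cases below $G_0$ is complete. There we extend all $\phi_\xi$ to total maps, which only strengthens~\eqref{eq:small}.

\smallskip\noindent\emph{Case 1: $\lambda=\mu=\aleph_0$.}
Let $V(G_0)=\omega$. Along with $N_\alpha$ we choose an infinite set $T_\alpha$, such that both sets are almost contained in every earlier $T_\beta$. At step $\alpha$, diagonalise to get an infinite set $T$ that is almost contained in every earlier $T_\beta$, and on which every $\phi_\xi$ with $\xi<\alpha$ is eventually constant or eventually injective. List the maps of the second kind in order type at most $\omega$. Choose distinct $t_0,t_1,\ldots\in T$ such that the values of $t_n$ under the first $n$ of these maps differ from the values of $t_0,\dots,t_{n-1}$ under them. Put $N_\alpha=\{t_n\mid n\text{ even}\}$ and $T_\alpha=\{t_n\mid n\text{ odd}\}$. Then $\phi_\xi[T_\alpha]\cap\phi_\zeta[N_\alpha]$ is finite for all $\xi,\zeta<\alpha$, which implies~\eqref{eq:small}.

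\smallskip\noindent\emph{Case 2: $\lambda=\mu$ is weakly compact.}
Let $V(G_0)=\lambda$. The sets $N_\alpha$ will be non-stationary. At step $\alpha$, a diagonal intersection gives a club $E$ such that, for every $\beta<\alpha$, all large $\gamma\in E$ lie outside $N_\beta$ and satisfy $\phi_\beta[\gamma]\subseteq\gamma$. Relist the maps $\phi_\xi$ with $\xi\le\alpha$ as $(\psi_i\mid i<\lambda)$. By the extension property of weakly compact cardinals \cite[Theorem~4.5]{Kanamori}, the structure $(V_\lambda,\in,E,(\psi_i)_{i<\lambda})$ has a transitive elementary extension containing $\lambda$. There $\lambda$ belongs to the extension of $E$, and each $\psi_i$ takes some value $b_i$ at $\lambda$. So for every $\eta<\lambda$, elementarity gives $\gamma_\eta\in E$ above $\eta$ such that, for all $i<\eta$, we have $\psi_i(\gamma_\eta)=b_i$ if $b_i<\lambda$, and $\psi_i(\gamma_\eta)\ge\gamma_\eta$ otherwise. Let $N_\alpha$ be an unbounded non-stationary set of these~$\gamma_\eta$.

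Let $\xi,\zeta<\beta<\alpha$. If $\phi_\xi$ is eventually constant on $N_\alpha$, or $\phi_\zeta$ is on $N_\beta$, then \eqref{eq:small} holds. Otherwise consider large $\gamma\in N_\alpha$ and $\gamma'\in N_\beta$. They are distinct. If $\gamma<\gamma'$, then $\phi_\xi(\gamma)<\gamma'\le\phi_\zeta(\gamma')$, and the other order is symmetric. Again \eqref{eq:small} follows.

\smallskip\noindent\emph{Case 3: $\lambda$ is singular.}
Let $\theta=\cf\lambda=\cf\mu$. Choose cardinals $\mu_i<\mu$, $i<\theta$, with supremum $\mu$, and disjoint sets $L_i$ of size $(2^{\mu_i})^+$, such that $\mu_i\ge\lambda_i+\abs{\bigcup_{j<i}L_j}$. Let $V(G_0)=\bigcup_iL_i$. Write each $\alpha<\mu^+$ as an increasing union of sets $E^\alpha_i$, $i<\theta$, with $\abs{E^\alpha_i}\le\mu_i$.

At step $\alpha$, apply Lemma~\ref{lem:delta} for each $i$ to the sets $\{(\xi,\phi_\xi(v))\mid\xi\in E^\alpha_i\}$ with $v\in L_i$. It gives a subset of $L_i$ of full size on which every $\phi_\xi$ with $\xi\in E^\alpha_i$ is constant or injective. In this subset choose a set $N^i_\alpha$ of size $\lambda_i$ whose images under the injective ones avoid
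\[
 \bigcup_{\zeta\in E^\alpha_i}\phi_\zeta\Big[\bigcup_{j<i}L_j\cup\bigcup_{\beta\in E^\alpha_i}N^i_\beta\Big].
\]
This is possible, as the displayed set has size at most $\mu_i$. Put $N_\alpha=\bigcup_iN^i_\alpha$.

Given $\xi,\zeta<\beta<\alpha$, take $i_0$ with $\xi,\zeta\in E^\beta_{i_0}$ and $\xi,\zeta,\beta\in E^\alpha_{i_0}$. Suppose that $\phi_\xi(u)=\phi_\zeta(v)$, where $u\in N^i_\alpha$ and $v\in N^j_\beta$ with $i,j\ge i_0$. If $i\ge j$, then $\phi_\xi$ is constant on $N^i_\alpha$. If $i<j$, then $\phi_\zeta$ is constant on $N^j_\beta$. So the set in \eqref{eq:small} has size at most $\theta+\lambda_{i_0}<\lambda$.

\smallskip\noindent\emph{Case 4: $\lambda=\aleph_0<\mu$.}
Let $\mu_0<\mu_1<\dots$ be infinite cardinals with supremum $\mu$. Let $G^0$ be complete of order $(2^{\mu_0})^+$. Obtain $G^{n+1}$ from $G^n$ by adding, for every countably infinite clique $S$ of $G^n$, a new clique $K(n,S)$ of size $(2^{\mu_{n+1}})^+$ completely joined to $S$. Then $G_0=\bigcup_nG^n$ is $\aleph_0$-connected and has order $\mu$. Let $C(n,S)$ be the component of $G_0-G^n$ that includes $K(n,S)$. Its neighbourhood is $S$, because all later additions are made along cliques.

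At step $\alpha$ there are at most $\mu$ pairs $(\phi,R)=(\phi_\xi,\phi_\zeta[N_\beta])$ with $\xi,\zeta<\beta<\alpha$, and each $R$ is countable. Divide them into sets $E_n$ with $\abs{E_n}\le\mu_n$. We choose $N_\alpha=\{y_0,y_1,\dots\}$ with $y_n\in K_n$, where $K_0=V(G^0)$, and $K_n$ is a clique of size $(2^{\mu_n})^+$ in $G^n$ that is completely joined to $y_0,\dots,y_{n-1}$.

Given $K_n$, pick any $y_n\in K_n$. For each $(\phi,R)\in E_n$, mark one vertex in every non-empty fibre of $\phi$ over $R$. This marks at most $\mu_n$ vertices. For $v\in K_n$ and $(\phi,R)\in E_n$, record $\phi(v)$ if it is defined and lies in $R$, and a blank otherwise. There are at most $2^{\mu_n}$ possible records, so more than $\mu_n$ vertices $v$ have the same one. Let $S_n$ consist of $y_0,\dots,y_n$ and $\aleph_0$ of these vertices. Distinct choices give disjoint components $C(n,S_n)$, so we may assume that $C(n,S_n)$ contains no marked vertex. Put $K_{n+1}=K(n,S_n)$.

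Let $(\phi,R)\in E_n$. All $y_m$ with $m>n$ lie in $C(n,S_n)$. A fibre of $\phi$ over $R$ that meets $C(n,S_n)$ is connected and contains a marked vertex, so it meets $S_n$. Hence $\phi[N_\alpha]\cap R\subseteq\phi[S_n]\cap R$, and this set is finite.
\end{proof}

For $(\aleph_0,\aleph_1)$ the proof uses only CH. So by Corollary~\ref{cor:ab} this pair has no finite list under CH, whereas $\{K_{\aleph_0,\aleph_1}\}$ is a list under $\mathrm{MA}_{\aleph_1}$.

\begin{lemma}\label{lem:E1}
Assume $V=L$, and let $\kappa=\mu^+$ with $\cf\mu<\lambda<\mu$. Then there are infinitely many sparse $\lambda$-typical graphs no two of which have a common minor with a $\lambda$-connected set of size $\kappa$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the sparse family from the proof of Lemma~\ref{lem:tame}(iii). Let $T$ be the set of proper initial segments of its members, ordered by end-extension. Then $\abs T\le\mu$. For $F\in\mathcal F$ let $b_F\subseteq T$ be the chain of proper initial segments of $F$. These chains form a sparse family too: if a small set $S\subseteq T$ includes $b_F$, then $F\subseteq\bigcup S$ and $\abs{\bigcup S}\le\abs S$.

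Let $G_0$ be the comparability graph of $T$ together with a set $Y$ of $\lambda$ vertices adjacent to all others. Every connected subset of $T$ has a least element. In Situation~\ref{sit} we choose the $N_\alpha$ as distinct chains $b_F$. At step $\alpha$ consider $\xi,\zeta<\beta<\alpha$. Let $Q$ be the set of least elements of those fibres of $\phi_\xi$ over $\phi_\zeta[N_\beta]$ that avoid $Y$. As $Q$ is small, it is cofinal in at most $2^\lambda\le\mu$ of the chains $b_F$. So we can choose $N_\alpha$ such that $Q\cap N_\alpha$ is bounded in $N_\alpha$ for each of the at most $\mu$ sets $Q$. A fibre that avoids $Y$ and meets $N_\alpha$ has its least element in $N_\alpha$. Hence
\[
 \phi_\xi[N_\alpha]\cap\phi_\zeta[N_\beta]\subseteq\phi_\xi\big[Y\cup\lceil t\rceil\big]\quad\text{for some }t\in T.
\]
For fixed $\xi$ and $\zeta$ there are thus only $\mu$ possibilities for the small set on the left.

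The graphs $G_I$ are sparse $\lambda$-typical. Let $H$ be a minor of $G_I$ and of $G_J$, where $I\cap J=\emptyset$. By Lemma~\ref{lem:common}, any $\kappa$ vertices of $H$ include $\kappa$ with the same small neighbourhood. So they do not form a $\lambda$-connected set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Suppose that none of (E1)--(E3) holds. The pair is tame by Lemma~\ref{lem:tame}. If $\lambda$ is $\aleph_0$ or singular, then case (iii) of Theorem~\ref{thm:bip} applies. Otherwise $\fb=\fd=\lambda^+$, and case (i) or (ii) applies. So $\{K_{\lambda,\kappa}\}$ is a list, by Corollary~\ref{cor:ab}.

If (E1) holds, then $\{K_{\lambda,\kappa}\}$ is not a list, by Lemma~\ref{lem:tame}(iii) and~(iv). If moreover $\mu>\lambda$, then no member of a list is a minor of two of the graphs from Lemma~\ref{lem:E1}, so every list is infinite.

If (E1) fails but (E2) or (E3) holds, then the pair is tame. So every member of a list has a $\lambda$-connected minor of order $\kappa$, and Lemma~\ref{lem:E23} shows that every list is infinite.

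For $\lambda=\aleph_0$ all pairs are tame and (E1) never holds, so only GCH has been used.
\end{proof}

\section{Duality}\label{sec:duality}

It remains to prove the statements about decompositions in Theorem~\ref{thm:main}. In~\cite{GH} the decomposition is obtained from finite graphs by compactness. That is not available for infinite $\lambda$, so we construct it directly.

Let $D$ be inseparable. A vertex set $W$ \emph{converges} to $D$ if $W\setminus C(S,D)$ is finite for every finite $S$, and has size at most $\abs S$ for every infinite small $S$. A \emph{$D$-anchor} is a non-empty connected set $B$ of size at most $\lambda$ that converges to $D$ and satisfies $B\subseteq C(S,D)$ for every small $S$ disjoint from $B$. Each single vertex of $D$ forms a $D$-anchor. Any union of disjoint $D$-anchors converges to $D$, since a set $S$ meets at most $\abs S$ of them.

\begin{lemma}\label{lem:anchor}
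If $W$ converges to $D$, then every connected set $K$ with $\abs{N(K)\cap W}\ge\lambda$ includes a $D$-anchor.
\end{lemma}

\begin{proof}
Attach a set $Y\subseteq N(K)\cap W$ of size $\lambda$ as leaves to a spanning tree of $G[K]$. Let $R$ be the union of the paths in this tree between vertices of $Y$. Then $B=V(R)\setminus Y$ is non-empty, connected and of size at most $\lambda$.

Let $S$ be small. Some vertex of $Y$ lies in $C(S,D)$, and it has a neighbour in $B$. So $B\subseteq C(S,D)$ if $B$ avoids $S$. In general, let $S'=(S\cap V(R))\cup(Y\setminus C(S,D))$. A vertex $b\in B\setminus C(S,D)$ lies on a path of $R$ between two vertices of $Y$, and both segments from $b$ to the ends of this path meet $S'$. So $b$ lies in the smallest subtree of $R$ that includes $S'$. This subtree is finite if $S$ is finite, and has size at most $\abs S$ otherwise.
\end{proof}

The following theorem plays the role of the $k$-lean tree-decompositions in~\cite{GH}. Note that it does not involve $\kappa$ or $A$.

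\begin{theorem}\label{thm:structure}
For every infinite cardinal $\lambda$, every graph has a well-founded tree-decomposition of adhesion less than $\lambda$ in which every part is either small or a union of disjoint $D$-anchors for some inseparable set $D$.
\end{theorem}

\begin{proof}
We construct the tree level by level. Each node $t$ receives a vertex set $U_t$, a set $D_t\supseteq N(U_t)$ disjoint from $U_t$, and a set $W_t\subseteq U_t$ such that every component of $G[U_t\setminus W_t]$ has a small neighbourhood in $G$. Its part is $V_t=D_t\cup W_t$. For each of these components we give $t$ a successor $s$, with the component as $U_s$ and with $D_s=N(U_s)\subseteq V_t$. At the root we take $U_t=V(G)$ and $D_t=W_t=\emptyset$.

Let $s$ be a successor. For all distinct $u,v\in D_s$ take a maximal family of $u$--$v$ paths whose interiors are non-empty, disjoint and contained in $U_s$. If it has more than $\abs{D_s}$ members, keep only $\abs{D_s}$ of them. Let $W_s$ consist of the inner vertices of all paths kept, together with one arbitrary vertex of $U_s$. Then $V_s$ is finite or has size $\abs{D_s}$, so it is small.

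Whenever the sets $U_r$ along a down-closed chain of limit length have non-empty intersection, we put one limit node $t$ on top of this chain, with the intersection as~$U_t$. Let $D_t$ be the set of vertices that lie in $D_r$ for all large $r<t$. Then $N(U_t)\subseteq D_t$. If $D_t$ is small, let $W_t=\emptyset$.

Suppose that $D_t$ is not small. We claim that it is inseparable. Let $u,v\in D_t$ be distinct. For all large successors $s<t$, both vertices lie in $D_s$ and in $D_{s'}$, where $s'<t$ is the next node after $s$. Thus some $u$--$v$ path runs through $U_{s'}\subseteq U_s\setminus W_s$. So the family kept for $u$ and $v$ at $s$ is not maximal, and therefore has $\abs{D_s}$ members. The sets $W_s$ are disjoint, and the sets $D_s$ for these $s$ cover $D_t$. Hence there are at least $\sum_s\abs{D_s}\ge\lambda$ internally disjoint $u$--$v$ paths, which proves the claim.

Now let $W_t$ be the union of a maximal family of disjoint $D_t$-anchors inside $U_t$. Then $V_t$ is a union of disjoint $D_t$-anchors, and so converges to $D_t$. The components of $G[U_t\setminus W_t]$ have their neighbourhoods in $V_t$. These are small by Lemma~\ref{lem:anchor} and maximality.

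The construction terminates, since the sets $W_s$ along a chain are disjoint, and non-empty at successors. For every vertex $v$, the nodes $t$ with $v\in U_t$ form a chain with a greatest element $t_v$, and this is the only node with $v\in W_{t_v}$. Induction on $t$ shows that $v\in D_t$ implies $t_v<t$, and $v\in D_r$ whenever $t_v<r\le t$. This gives (W2), and (W3) holds by the choice of $D_t$. Let $uv$ be an edge. If $u\in U_{t_v}$ and $v\in U_{t_u}$, then $t_u=t_v$. Otherwise, say, $u\in N(U_{t_v})$. In both cases $u,v\in V_{t_v}$, which gives (W1). Finally, $V_s\cap V_t=D_s$ is small for every successor $s$ of $t$.
\end{proof}

In the other direction, every decomposition of small adhesion has a part around which a given $\lambda$-connected set gathers.

\begin{lemma}\label{lem:locate}
Let $X$ be a $\lambda$-connected set of size $\kappa$. Every well-founded tree-decomposition of adhesion less than $\lambda$ has a part $V_t$ such that all but at most $\lambda$ vertices of $X$ lie in $V_t$ or in components $K$ of $G-V_t$ for which $N(K)$ and $K\cap X$ are small.
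\end{lemma}

\begin{proof}
Put $U_t=\{v\mid t_v\ge t\}$. If $s$ is a successor of $r$, then $N(U_s)\subseteq V_s\cap V_r$ by (W1) and (W2). So by Lemma~\ref{lem:component}, one of $X\cap U_s$ and $X\setminus U_s$ is small. Call $s$ \emph{heavy} in the second case. Incomparable nodes have disjoint sets $U_s$, so the heavy nodes form a chain. The sets $X\setminus U_s$ for heavy $s$ form a chain of small sets, and hence their union has size at most $\lambda$. For every other $x\in X$, the node $t_x$ is an upper bound for the heavy nodes.

Let $t$ be the infimum of all upper bounds for the heavy nodes. Then $\abs{X\setminus U_t}\le\lambda$, and no successor of $t$ is heavy. A vertex of $U_t\setminus V_t$ lies in $U_s$ for a successor $s$ of $t$. Its component $K$ in $G-V_t$ satisfies $K\subseteq U_s$ and $N(K)\subseteq N(U_s)$, so it is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
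By Corollary~\ref{cor:ab}, it remains to show that (b$'$) is equivalent to (c$'$), and (a) to (c).

Call a set $X$ of $\kappa$ vertices \emph{anchored} if there are disjoint connected sets $B_x\ni x$, $x\in X$, such that for every small $S$ the sets $B_x$ avoiding $S$ lie in one component of $G-S$. Such a set is $\lambda$-connected by Lemma~\ref{lem:component}. Taking $S=N(K)$, we also see that
\begin{equation}\label{eq:escape}
 \text{no $B_x$ lies in a set $K$ with $N(K)$ small and $\abs{K\cap X}\le\lambda$.}
\end{equation}
If (b$'$) holds, then the branch sets show that $A$ has an anchored subset. Conversely, case~(2) of Lemma~\ref{lem:dichotomy} cannot occur for an anchored set, by \eqref{eq:escape}, as fewer than $\kappa$ of the sets $B_x$ meet $Z$. So (b$'$) holds if and only if $A$ has an anchored subset.

\smallskip\noindent\emph{(b$'$) implies (c$'$).}
Apply Lemma~\ref{lem:locate} to an anchored set $X\subseteq A$ and any decomposition of adhesion less than $\lambda$. By \eqref{eq:escape}, $\kappa$ of the sets $B_x$ meet $V_t$. So $V_t$ is not narrow.

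\smallskip\noindent\emph{(c$'$) implies (b$'$).}
Some part $V_t$ of the decomposition from Theorem~\ref{thm:structure} is not narrow, so there are $\kappa$ disjoint $A$--$V_t$ paths. Then $V_t$ is a union of disjoint $D$-anchors. These have size at most $\lambda$, so $\kappa$ of the paths end in distinct anchors. Joining each of these paths with its anchor shows that $A$ has an anchored subset.

\smallskip\noindent\emph{(a) implies (c).}
Apply Lemma~\ref{lem:locate} to a $\lambda$-connected set $X\subseteq A$ of size $\kappa$ and any decomposition of adhesion less than $\lambda$. Suppose that a set $Z$ of size less than $\kappa$ separates $V_t$ from $A$. Then $X\cap V_t\subseteq Z$, so $X$ meets $\kappa$ components of $G-V_t$ with small neighbourhoods. Of these, $\kappa$ avoid $Z$. They have their neighbourhoods in $Z$, and so are components of $G-Z$. By Lemma~\ref{lem:sparse}, $V_t$ is not strongly narrow.

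\smallskip\noindent\emph{(c) implies (a).}
Some part $V_t$ of the decomposition from Theorem~\ref{thm:structure} is not strongly narrow. If it is not narrow, then $A$ has an anchored subset as above, and we are done. So let a set $Z$ of size less than $\kappa$ separate $V_t$ from $A$, and let $\mathcal K$ be a set of $\kappa$ components of $G-V_t$ that meet $A$ and whose neighbourhoods form a sparse family. We may assume that they avoid $Z$, so that their neighbourhoods lie in $Z$. By sparseness $V_t$ is not small, and so it converges to an inseparable set $D$.

Call $z\in Z$ \emph{popular} if it lies in $N(K)$ for more than $\lambda$ components $K\in\mathcal K$. Let $z$ be popular and let $S\not\ni z$ be small. At most $\lambda$ components in $\mathcal K$ meet $S$ or have their neighbourhood inside the small set $V_t\setminus C(S,D)$. So some component adjacent to $z$ avoids $S$ and has a neighbour in $C(S,D)$. Hence $z\in C(S,D)$.

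At most $\abs Z\cdot\lambda<\kappa$ components in $\mathcal K$ have a neighbour that is not popular. Form $X$ by choosing a vertex of $A$ from each of the others. For small $S$, such a component $K$ lies in $C(S,D)$ unless it meets $S$ or satisfies $N(K)\subseteq S$. By sparseness there are at most $\abs S$ exceptions. So $X$ is $\lambda$-connected by Lemma~\ref{lem:component}.
\end{proof}

Finally, limit nodes are needed for every pair $(\lambda,\kappa)$. The example is a large version of the familiar trees with tops, see~\cite{DL}.

\begin{example}\label{ex:limit}
There is a graph with no $\lambda$-connected set of size $\kappa$, and with no ordinary tree-decomposition of adhesion less than $\lambda$ into parts of size less than $\kappa$.
\end{example}

\begin{proof}
Let $\mu_0=0$ and $\mu_{\xi+1}=2^{\mu_\xi}+\kappa$, take suprema at limits, and put $\mu=\mu_\lambda$. Let $T$ consist of the pairs $(\xi,s)$ with $\xi\le\lambda$ and $s\subseteq\mu_\xi$, where $(\xi,s)\le(\xi',s')$ if $\xi\le\xi'$ and $s=s'\cap\mu_\xi$. This is a well-founded tree with $2^\mu$ maximal nodes and $\mu$ others. Let $G$ be its comparability graph.

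The parts $V_t=\lceil t\rceil$ form a well-founded tree-decomposition of $G$ of adhesion less than $\lambda$. They have size at most $\lambda$, and the neighbourhood of a component of $G-V_t$ is one of the at most $\lambda$ initial segments of $V_t$. So all parts are strongly narrow for $A=V(G)$. By Theorem~\ref{thm:main}, $G$ has no $\lambda$-connected set of size $\kappa$.

Now consider an ordinary tree-decomposition of $G$ into parts of size less than~$\kappa$. Its tree has a subtree with at most $\mu$ nodes whose parts cover all non-maximal nodes of $T$. These parts contain at most $\mu$ vertices, so they miss some maximal node $v$ of $T$. All $\lambda$ neighbours of $v$ then lie in the adhesion set of the edge that leaves this subtree towards the parts containing~$v$.
\end{proof}

\end{document}
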